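# A short proof of the discontinuous condensation transition in a size-dependent zero-range process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grosskinsky and Schütz computed the canonical entropy of a zero-range process whose jump rate drops at an occupation number $R$ that grows with the system size $L$. We derive their theorem from one elementary two-sided bound on the partition function. The only outside fact used is Stirling's formula. The proof also weakens their hypothesis $R\gg\log L$ to $R\to\infty$. In a supplement we show that the condensate occupies a single site whenever $R\gg\log L$, as they expected, and we determine the weights of the two phases on the transition line.

## 1. The theorem

Fix $c_0>c_1>0$ and put
$$
q=\frac{c_1}{c_0},\qquad b=\log\frac{c_0}{c_1},\qquad \rho_c=\frac{c_1}{c_0-c_1}.
$$
In the zero-range process of [GS], a site with $k\ge1$ particles emits one at rate $c_0$ if $k\le R$, and at rate $c_1$ if $k>R$. Here $R$ is a positive integer. The stationary single-site weight is
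$$
w(k)=\begin{cases}c_0^{-k},&0\le k\le R,\\ q^Rc_1^{-k},&k>R.\end{cases}
$$
Let $X_{L,N}$ be the set of $\eta\in\{0,1,2,\dots\}^L$ with $\sum_x\eta_x=N$. The *weight* of $\eta$ is $\prod_x w(\eta_x)$. The canonical partition function is
$$
Z_{L,N}=\sum_{\eta\in X_{L,N}}\prod_{x=1}^L w(\eta_x).
$$
All limits are taken along arbitrary sequences with
$$
L\to\infty,\qquad R\to\infty,\qquad R/L\to a\in[0,\infty),\qquad N/L\to\rho\in[0,\infty).
$$
With $0\log0=0$, define
$$
f(\rho)=(1+\rho)\log(1+\rho)-\rho\log\rho-\rho\log c_0,
$$
$$
g(\rho)=f(r)-(\rho-r)\log c_1,\qquad\text{where } r=\min\{\rho,\rho_c\}.
$$
These are the fluid and grand-canonical entropies, called $s_{fluid}$ and $s_{gcan}$ in [GS].

**Theorem 1.**

**(a)** *The canonical entropy exists and equals*
$$
s_{can}(\rho):=\lim\frac1L\log Z_{L,N}=\max\{f(\rho),\ g(\rho)-ab\}.
$$

**(b)** *The equation*
$$
ab=f(\rho_c)-(\rho-\rho_c)\log c_1-f(\rho)\tag{1}
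$$
*has a unique solution $\rho_{trans}$ in $[\rho_c,\infty)$. It satisfies $\rho_{trans}\ge\rho_c+a$, with equality if and only if $a=0$. Moreover,*
$$
s_{can}(\rho)=\begin{cases}f(\rho),&\rho\le\rho_{trans},\\ f(\rho_c)+s_{cond}(\rho,\rho_c),&\rho>\rho_{trans},\end{cases}
$$
*where $s_{cond}(\rho,\rho_c)=\lim\frac1L\log w(\lfloor(\rho-\rho_c)L\rfloor)$.*

Under the additional hypothesis $R/\log L\to\infty$, this is the main theorem, Theorem 1, of [GS]. As in the proof given there, (1) is read on $[\rho_c,\infty)$. For small $a>0$ it has a second, irrelevant root below $\rho_c$.

Nonequivalence of ensembles follows: $s_{can}(\rho)<g(\rho)$ exactly when $a>0$ and $\rho>\rho_c$.

## 2. Earlier proofs and what is new

**The original proof.** The argument in [GS] has four steps:

1. Split $Z_{L,N}$ according to the number $m\le\lceil N/R\rceil$ of sites above $R$.
2. Count the configurations with no site above $R$, using a combinatorial lemma treated in an appendix.
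3. Evaluate each term with $m\ge1$ by the saddle-point method, distinguishing interior and boundary maxima.
4. Compare the sum over $m\ge2$ with the term $m=1$. This step uses $R\gg\log L$.

It is the only earlier proof I know that covers the whole range of the theorem.

**Later approaches.** For $R=\lfloor aL\rfloor$ with $a>0$, Chleboun and Grosskinsky [CG] obtain the formula by contraction from the joint large deviations of the total mass and the maximum. They use a restricted grand-canonical ensemble and a recursively defined rate function. Their paper outlines the argument and defers the details. I have not been able to consult the related thesis [C].

General equivalence-of-ensembles results for size-dependent weights appear in [CGG, Proposition A.1] and [BCGJ, Theorem 1]. They rest on a local limit theorem for triangular arrays. They also require a macroscopic cluster to have subexponential cost, which excludes the discontinuous case $a>0$.

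**What is new.** The proof below needs none of the four steps, no restricted ensemble and no probabilistic limit theorem. Two observations replace them.

- The weight $w$ is the *maximum* of two geometric sequences. In a lower bound, either sequence may therefore be used at any site, whatever its occupation. No constrained configurations have to be counted.
- In the upper bound, one site above $R$ already supplies the entire cost $q^R$. The other sites can be summed freely, so the number of condensates never enters.

The resulting proof treats $a=0$ and $a>0$ together, at all densities, and needs only $R\to\infty$.

The remaining devices are standard. One is the Chernoff bound with a fugacity. The other is placing the excess mass on one site to obtain a lower bound, as in [GSS].

## 3. Proof of Theorem 1

The ratio of $q^Rc_1^{-k}$ to $c_0^{-k}$ is $q^{R-k}$, so
$$
w(k)=\max\{c_0^{-k},\ q^Rc_1^{-k}\}\qquad\text{for all }k\ge0.\tag{2}
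$$
Put
$$
F_{L,N}=c_0^{-N}|X_{L,N}|=c_0^{-N}\binom{N+L-1}{N}.
$$
By Stirling's formula, $\frac1L\log F_{L,N}\to f(\rho)$.

**Lower bound.** Using $w(k)\ge c_0^{-k}$ at every site gives $Z_{L,N}\ge F_{L,N}$.

Next let $n=\min\{N,\lfloor\rho_cL\rfloor\}$, and keep only the configurations with $\eta_L=N-n$. Use the second term of (2) at site $L$ and the first term elsewhere. This gives
$$
Z_{L,N}\ge q^Rc_1^{-(N-n)}F_{L-1,n}.
$$
Since $n/L\to r$, the two bounds yield
$$
\liminf\frac1L\log Z_{L,N}\ge\max\{f(\rho),\ g(\rho)-ab\}.
$$

**Upper bound.** Fix $0<\phi<c_1$. By (2),
$$
z(\phi):=\sum_{k\ge0}w(k)\phi^k\le\frac1{1-\phi/c_0}+\frac{q^R}{1-\phi/c_1}.\tag{3}
$$
The configurations with no site above $R$ have total weight at most $F_{L,N}$.

If $\eta_y>R$, then $w(\eta_y)\phi^{\eta_y}\le q^R$, so the weight of $\eta$ is at most
$$
q^R\phi^{-N}\prod_{x\ne y}w(\eta_x)\phi^{\eta_x}.
$$
The coordinates $\eta_x$ with $x\ne y$ determine $\eta$. Summing freely over them, and over the $L$ choices of $y$, gives
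$$
Z_{L,N}\le F_{L,N}+Lq^R\phi^{-N}z(\phi)^{L-1}.\tag{4}
$$
Since $q^R\to0$, (3) and (4) imply
$$
\limsup\frac1L\log Z_{L,N}\le\max\bigl\{f(\rho),\ -\rho\log\phi-\log(1-\phi/c_0)-ab\bigr\}.
$$
Now let $\phi$ tend, within $(0,c_1)$, to $c_0r/(1+r)$. This point lies in $[0,c_1]$, and it equals $c_1$ when $\rho\ge\rho_c$. Substitution gives
$$
-\rho\log\phi-\log(1-\phi/c_0)\longrightarrow f(r)-(\rho-r)\log c_1=g(\rho).
$$
This proves (a).

**The transition density.** Let $D=g-f$. Then $D=0$ on $[0,\rho_c]$, and on $[\rho_c,\infty)$ equation (1) reads $D(\rho)=ab$. On that interval,
$$
D'(\rho)=b-\log(1+1/\rho)
$$
increases strictly from $0$ towards $b$. Hence $D$ is an increasing bijection from $[\rho_c,\infty)$ onto $[0,\infty)$, and $D(\rho)<b(\rho-\rho_c)$ for $\rho>\rho_c$.

So $\rho_{trans}$ exists and is unique. It equals $\rho_c$ if $a=0$, and it exceeds $\rho_c+a$ if $a>0$.

The maximum in (a) equals $f(\rho)$ exactly when $D(\rho)\le ab$, that is, when $\rho\le\rho_{trans}$. If $\rho>\rho_{trans}$, then $\rho-\rho_c>a$, so eventually $\lfloor(\rho-\rho_c)L\rfloor>R$. Therefore
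$$
f(\rho_c)+s_{cond}(\rho,\rho_c)=f(\rho_c)-(\rho-\rho_c)\log c_1-ab=g(\rho)-ab.
$$
This proves (b). ∎

## 4. Supplement: typical configurations

The proof of the main theorem is complete. This section shows that the same method also gives finer information.

Let $\pi$ be the probability measure on $X_{L,N}$ proportional to the weight. Call a site *high* if it holds more than $R$ particles, and let $K$ be the number of high sites.

For $R\gg\sqrt{L\log L}$, Corollary 1 of [GS] states that $K=0$ below $\rho_{trans}$ and $K=1$ above it, with error probability smaller than every negative power of $L$. The authors expected this behaviour already for $R\gg\log L$. Parts (i) and (ii) below confirm it.

Let $G_1,G_2,\dots$ be independent with $P(G_x=k)=(1-q)q^k$ for $k\ge0$. Their mean is $\rho_c$.

**Theorem 2.** *Assume in addition that $L^2q^R\to0$. Then the following hold for some $c>0$ independent of $L$.*

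**(i)** *If $\rho<\rho_{trans}$, then $\pi(K\ne0)=O(L^2q^R+e^{-cL})$. The total variation distance between $\pi$ and the uniform law on $X_{L,N}$ tends to $0$.*

**(ii)** *If $\rho>\rho_{trans}$, then $\pi(K\ne1)=O(L^2q^R+e^{-cL})$. After a largest coordinate is deleted, the total variation distance between the law of the remaining coordinates and that of $(G_1,\dots,G_{L-1})$ tends to $0$.*

**(iii)** *If $a>0$ and $\rho=\rho_{trans}$, then $\pi(K\ge2)\to0$ and*
$$
\frac{\pi(K=1)}{\pi(K=0)}\sim(1-q)\sqrt{2\pi\rho(1+\rho)}\;L^{3/2}\,e^{LD(N/L)-bR}.\tag{5}
$$

The condition $L^2q^R\to0$ matches the single-cluster threshold found for related weights in [JG] and [BCGJ]. The description of the background in (ii) is of the type in [AL] and [GS, Theorem 4].

**Proof.** Write $Z^0$, $Z^1$ and $Z^{\ge2}$ for the total weights of $\{K=0\}$, $\{K=1\}$ and $\{K\ge2\}$.

*Part (i).* The proof of (4), together with $Z_{L,N}\ge F_{L,N}$, gives
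$$
\pi(K\ge1)\le\frac{Lq^Rz(\phi)^{L-1}}{\phi^NF_{L,N}}\qquad(0<\phi<c_1).\tag{6}
$$
If $a>0$, then $g(\rho)-ab<f(\rho)$. By the computation in Section 3, a suitable fixed $\phi$ makes (6) exponentially small.

If $a=0$, then $\rho<\rho_c$. We may assume $N\ge1$. Take $p=N/(N+L-1)$ and $\phi=c_0p$. The limit of $\phi$ is below $c_1$, so (3) gives
$$
z(\phi)^{L-1}\le(1-p)^{-(L-1)}e^{O(Lq^R)}.
$$
Also,
$$
\phi^NF_{L,N}(1-p)^{L-1}=\binom{N+L-1}{N}p^N(1-p)^{L-1}\ge\frac1{N+L},
$$
because this is the largest of the $N+L$ probabilities of a binomial law with integer mean $N$. Thus (6) is $O(L^2q^R)$.

Finally, by (2), $\pi$ is pointwise at least $F_{L,N}/Z_{L,N}$ times the uniform law. Since $Z^0\le F_{L,N}$, the total variation distance is at most $1-F_{L,N}/Z_{L,N}\le\pi(K\ge1)$.

*Estimates for (ii) and (iii).* In both cases $\rho>\rho_c+a$. The weight of $\eta$ can be written as $c_1^{-N}\prod_xq^{\min\{\eta_x,R\}}$. Put
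$$
C=Lq^Rc_1^{-N}(1-q)^{-(L-1)},\qquad
E=\Bigl\{\max_{x<L}G_x\le R,\ \ \sum_{x<L}G_x<N-R\Bigr\}.
$$
A configuration with $K=1$ is specified by the position of its high site and by the other $L-1$ coordinates, which must satisfy exactly the constraints in $E$. Its weight is $C/L$ times the probability that $(G_1,\dots,G_{L-1})$ equals those coordinates. Hence
$$
Z^1=C\,P(E).
$$
Moreover, given $K=1$, the other coordinates have exactly the law of $(G_1,\dots,G_{L-1})$ conditioned on $E$.

We have $P(\max_{x<L}G_x>R)\le Lq^{R+1}\to0$. Since $\rho-a>\rho_c$, the weak law of large numbers now gives $P(E)\to1$. Thus $Z^1\sim C$.

To bound $Z^{\ge2}$, choose one high site and sum the other coordinates over $\{0,\dots,N\}$, requiring at least one of them to be high. With $u=\sum_{k=0}^Rq^k\in[1,(1-q)^{-1}]$, this gives
$$
Z^{\ge2}\le Lq^Rc_1^{-N}\bigl[(u+Nq^R)^{L-1}-u^{L-1}\bigr]\le C\bigl(e^{LNq^R}-1\bigr).
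$$
Therefore $\pi(K\ge2)\le Z^{\ge2}/Z^1=O(L^2q^R)$.

*Part (ii).* By Theorem 1, $\pi(K=0)\le F_{L,N}/Z_{L,N}$ is exponentially small. This proves the first claim. The total variation distance in the second claim is at most $\pi(K\ne1)+P(E^c)$, which tends to $0$.

*Part (iii).* For $1\le n\le N$,
$$
\frac{|X_{L,n-1}|}{|X_{L,n}|}=\frac n{n+L-1}\le\frac N{N+L-1}.
$$
Removing $R+1$ particles from a high site shows that the fraction of configurations with $K\ge1$ is at most
$$
L\,\frac{|X_{L,N-R-1}|}{|X_{L,N}|}\le L\Bigl(\frac N{N+L-1}\Bigr)^{R+1}.
$$
This tends to $0$ because $a>0$. Stirling's formula then gives
$$
Z^0\sim F_{L,N}\sim\frac{e^{Lf(N/L)}}{\sqrt{2\pi\rho(1+\rho)L}}.
$$
For $t\ge\rho_c$ we have $g(t)=-t\log c_1-\log(1-q)$, so
$$
Z^1\sim C=(1-q)L\,e^{Lg(N/L)-bR}.
$$
Dividing gives (5). ∎

**Remark.** Theorem 2 of [GS] states that for $a>0$ and $N/L\to\rho_{trans}$, the ratio in (5) has order $L^{3/2}$, so that the system is condensed. Formula (5) confirms this when $R=aL+O(1)$ and $N=\rho_{trans}L+O(1)$.

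Some condition on the sequences is necessary. For $R=\lfloor aL\rfloor$ and $N=\lfloor\rho_{trans}L-\sqrt L\rfloor$, the ratio tends to $0$ because $D'(\rho_{trans})>0$, and the system is fluid. Theorem 1 is unaffected.
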